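\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\be}{\mathbf{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cp}{\mathrm{Cap}}
\newcommand{\ep}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{center}
{\Large\bf A WIENER TEST FOR THE CUTPOINTS\\[2mm]
OF AN ARBITRARY TRANSIENT\\[2mm]
NEAREST NEIGHBOR RANDOM WALK}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\noindent
{\bf Abstract} We give necessary and sufficient conditions for a transient nearest neighbor random walk on the nonnegative integers to have infinitely many cutpoints, strong cutpoints, or sites whose local time is below a prescribed level. Nothing is assumed about the transition probabilities. As a consequence, the series criterion of Cs\'aki, F\"oldes and R\'ev\'esz holds without growth or monotonicity conditions, and their conjecture on strong cutpoints is true. Their criterion remains valid for drifts of both signs if the negative part decays polynomially. Under any weaker monotone lower bound on the drift, no series of this kind can be a criterion.

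\section{Introduction}

We study the nearest neighbor (NN) random walk $X_0=0,X_1,X_2,\ldots$ which steps from $i$ to $i+1$ with probability $E_i$ and to $i-1$ with probability $1-E_i$, where
$$
E_0=1,\qquad E_i=\frac12+p_i,\qquad -\frac12<p_i<\frac12,\qquad i=1,2,\ldots
$$
Put $U_i=(1-E_i)/E_i$, $r_0=1$ and $r_k=U_1U_2\cdots U_k$.

\head{Theorem A} (see \cite{CH}) {\it The walk is transient if and only if $\sum_k r_k<\infty$.}

\medskip
All walks in this paper are transient. We write
$$
t_k:=\sum_{i=k}^\infty r_i,\qquad D(k):=\frac{t_k}{r_k},
$$
and denote the local time and the number of upcrossings at $k$ by
$$
\xi(k):=\#\{n:\,X_n=k\},\qquad \xi(k,\uparrow):=\#\{n:\,X_n=k,\ X_{n+1}=k+1\}.
$$
The site $k$ is a {\it cutpoint} if $\xi(k,\uparrow)=1$, a {\it strong cutpoint} if $\xi(k)=1$, and a {\it weak cutpoint} if the walk never visits $k-1$ after it has reached $k+1$.

James, Lyons and Peres \cite{JLP} discovered that a transient NN walk may have only finitely many cutpoints. Cs\'aki, F\"oldes and R\'ev\'esz related this phenomenon to the series
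\begin{equation}\label{series}
\sum_{n=2}^\infty\frac1{D(n)\log n}.
\end{equation}

\head{Theorem B} (\cite{CFR}) {\it Let $p_i\ge0$ for all $i$. If {\rm(\ref{series})} converges, then there are finitely many cutpoints a.s. If it diverges, $D(n)$ is increasing and $D(n)=O(n\log n)$, then there are infinitely many strong cutpoints a.s.}

\medskip
The monotonicity of $D$ is not in the statement in \cite{CFR}, but the proof uses it; see Remark 1 of \cite{WW}. The authors of \cite{CFR} expected the bound $D(n)=O(n\log n)$ to be superfluous. They conjectured, under their standing assumption $p_i\ge0$, that the number of cutpoints and the number of strong cutpoints are both finite or both infinite. They also asked about weak cutpoints and about sites with given local times. For regular walks, Wang and Wang answered the latter questions.

\head{Theorem C} (\cite{WW}) {\it Suppose that $U_i$ is eventually increasing and tends to $1$, and let $1\le b\le a$ be integers. The set of weak cutpoints and the set $\{k:\,\xi(k)=a,\ \xi(k,\uparrow)=b\}$ are a.s. finite if {\rm(\ref{series})} converges. They are a.s. infinite if it diverges and $D(n)=O(n\log n)$.}

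\medskip
Lo, Menshikov and Wade \cite{LMW} extended part of Theorem B to processes with bounded jumps. Benjamini, Gurel-Gurevich and Schramm \cite{BGS} proved that the expected number of cutpoints of any transient Markov chain is infinite. Halberstam and Hutchcroft found the following general sufficient condition.

\head{Theorem D} (\cite{HH}) {\it Let $\{S_n\}$ be a countable Markov chain with Green function $G$. Suppose that $\Phi:[0,\infty)\to(0,1]$ is a decreasing bijection, that $G(S_n,S_m)=O(\Phi(n))$ a.s. for each $m$, and that
$$
\int_0^1\frac{du}{u\max(1,\log\Phi^{-1}(u))}=\infty .
$$
Then $\{S_n\}$ has infinitely many cut times a.s.}

\medskip
None of these results characterizes the NN walks with infinitely many cutpoints. Our main result does so. Given a sequence $s=(s_k)$ of nonnegative numbers and a finite set $J$ of sites, define
$$
\delta(j,k):=|t_j-t_k|+s_j+s_k,\qquad
I(\mu):=\sum_{j,k}\frac{\mu_j\mu_k}{\delta(j,k)},\qquad
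\cp_s(J):=\max_\mu\frac{|\mu|^2}{I(\mu)}.
$$
Here $\mu$ runs over the nonzero finite measures on $\{k\in J:\,s_k>0\}$, and $|\mu|$ is the total mass. If this set is empty, then $\cp_s(J):=0$. Finally, let
$$
J_m:=\{k\ge1:\ 2^{-m-1}<t_k\le2^{-m}\},\qquad
W(s):=\sum_{m=0}^\infty 2^m\,\cp_s(J_m).
$$
The sets $J_m$ are finite and cover all but finitely many sites. Products of sequences, such as $fr$ and $fEr$, are taken termwise.

\begin{theorem}\label{main}
For every transient NN walk and every sequence $f(k)$ of nonnegative integers,
\begin{itemize}
\item $\bp(\xi(k,\uparrow)\le f(k)\ {\rm i.o.})$ is $0$ if $W(fr)<\infty$, and $1$ if $W(fr)=\infty$;
\item $\bp(\xi(k)\le f(k)\ {\rm i.o.})$ is $0$ if $W(fEr)<\infty$, and $1$ if $W(fEr)=\infty$.
\end{itemize}
In particular, there are a.s. infinitely many cutpoints if and only if $W(r)=\infty$, and a.s. infinitely many strong cutpoints if and only if $W(Er)=\infty$.
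\end{theorem}

If $f$ is the indicator of a set, the theorem decides whether that set contains infinitely many cutpoints.

\head{Remark 1.} Place a ball of radius $s_k$ at $(t_k,0,0)\in\mathbb R^3$. Points of the $j$-th and $k$-th balls are within distance $\delta(j,k)$, and the uniform distributions on the two spheres have mutual Newtonian energy at most $5/\delta(j,k)$. So $\cp_s(J)$ is comparable to the Newtonian capacity of a union of balls, and $W(s)$ has the form of Wiener's series for the regularity of the origin. We shall not use this interpretation.

\medskip
From Theorem \ref{main} and its proof we obtain stronger versions of both parts of Theorem B.

\begin{theorem}\label{explicit}
Let $\{X_n\}$ be a transient NN walk.
\begin{itemize}
\item If {\rm(\ref{series})} converges and $p_i\ge-Ki^{-\alpha}$ for some $K>0$ and $0<\alpha\le1$, then there are finitely many cutpoints a.s. Moreover,
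$$
\liminf_{k\to\infty}\frac{\log\xi(k,\uparrow)}{\log k}\ge\alpha\quad{\rm a.s.}
$$
\item If {\rm(\ref{series})} diverges, then there are infinitely many cutpoints a.s.
\end{itemize}
\end{theorem}

The condition on $p_i$ in the first part is optimal, even if (\ref{series}) is replaced by another series.

\begin{theorem}\label{sharp}
Let $\ep_i>0$ be non-increasing, and suppose that $i^\alpha\ep_i$ is unbounded for every $\alpha>0$. Let $\mathcal W$ be the class of transient NN walks with $p_i\ge-\ep_i$ for all $i$. Then some walk in $\mathcal W$ has infinitely many cutpoints a.s., although {\rm(\ref{series})} converges. Moreover, there is no function $F\ge0$ such that a walk in $\mathcal W$ has a.s. finitely many cutpoints exactly when $\sum_nF(n,D(n))<\infty$.
\end{theorem}

Next we compare the different kinds of cutpoints.

\begin{theorem}\label{kinds}
For every transient NN walk, the following events have the same probability, which is $0$ or $1$:
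\begin{itemize}
\item[\rm(a)] there are infinitely many cutpoints;
\item[\rm(b)] $\liminf_{k\to\infty}\xi(k,\uparrow)<\infty$;
\item[\rm(c)] there are infinitely many weak cutpoints.
\end{itemize}
If $\inf p_i>-1/2$ or $\sup p_i<1/2$, then the list can be extended by
\begin{itemize}
\item[\rm(d)] there are infinitely many strong cutpoints.
\end{itemize}
If $\sup|p_i|<1/2$, then for any integers $1\le b\le a$ it can be extended by
\begin{itemize}
\item[\rm(e)] $\xi(k)=a$ and $\xi(k,\uparrow)=b$ for infinitely many $k$.
\end{itemize}
\end{theorem}

This proves Conjecture 1.1 of \cite{CFR}. Example 2 below shows that the condition for (d) cannot be dropped. Some condition is needed for (e) as well, since the walk makes only finitely many backward steps if $\sum_i(1-E_i)<\infty$. Theorems \ref{explicit} and \ref{kinds} together give

\begin{corollary}\label{cor}
Let $\{X_n\}$ be a transient NN walk with $p_i\ge0$, or more generally with $p_i\ge-K/i$.
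\begin{itemize}
\item If {\rm(\ref{series})} converges, then a.s. $\xi(k)\ge\xi(k,\uparrow)>k^{1-\ep}$ for each $\ep>0$ and all large $k$.
\item If {\rm(\ref{series})} diverges, then a.s. $\xi(k)=1$ for infinitely many $k$.
\end{itemize}
\end{corollary}

For monotone levels the test is explicit for every walk. The result is a discrete counterpart of Spitzer's test \cite{SP} for planar Brownian motion.

\begin{theorem}\label{lower}
Let $\{X_n\}$ be a transient NN walk, and let $g$ be non-increasing with $1/D(k)\le g(k)\le1/2$ for $k\ge k_0$. Then $\bp(\xi(k,\uparrow)\le g(k)D(k)\ {\rm i.o.})$ is $0$ or $1$ according as
\begin{equation}\label{spitzer}
\sum_{k\ge k_0}\frac1{D(k)\log(1/g(k))}
\end{equation}
converges or diverges. If $\inf p_i>-1/2$, the same holds for $\xi(k)$.
\end{theorem}

\head{Remark 2.} Conditioning on the last cutpoint in a block is the idea of \cite{JLP}. Bounding the energy of a hitting distribution is the method of Benjamini, Pemantle and Peres \cite{BPP}, and Wiener tests for Markov chains go back to It\^o and McKean \cite{IM} and Lamperti \cite{LA}. We combine these ideas with a reverse martingale, which lets us treat arbitrary levels $f$. When $p_i\ge0$ the walk reaches $n$ in polynomial time, and in that case the second part of Theorem \ref{explicit} should also be obtainable from Theorem D.

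\medskip
Section 2 collects the tools. The convergent parts of Theorems \ref{main}, \ref{explicit} and \ref{lower} are proved in Section 3, and their divergent parts in Section 4. Theorems \ref{sharp} and \ref{kinds} are proved in Section 5. Section 6 contains examples and open problems.

\section{Preliminary results}

We use the gambler's ruin formula in the following form (see \cite{JLP} or \cite{CFR}).

\head{Lemma A} {\it Let $0\le a<b\le c$. Starting from $b$, the walk hits $c$ before $a$ with probability $(t_a-t_b)/(t_a-t_c)$, and never hits $a$ with probability $(t_a-t_b)/t_a$.}

\medskip
Let $\tau_k$ be the first hitting time of $k$, and let $\F_k$ be the $\sigma$-field generated by $(X_{\tau_k+n})_{n\ge0}$. Both $\xi(k)$ and $\xi(k,\uparrow)$ are $\F_k$-measurable. The pieces of the path between consecutive times $\tau_k$ are independent, so Kolmogorov's zero-one law gives
\begin{equation}\label{01}
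\bp(V_k\ {\rm i.o.})\in\{0,1\}\quad\mbox{whenever } V_k\in\F_k \mbox{ for all } k.
\end{equation}

\begin{lemma}\label{pair}
Let $(N_k,w_k)$ stand for either $(\xi(k,\uparrow),r_k)$ or $(\xi(k),E_kr_k)$. Put $A_k=\{N_k\le f(k)\}$ and $s_k=f(k)w_k$. Then $\bp(N_k=1)=w_k/t_k$,
$$
\bp(A_k)\ge\frac12\min\Big(1,\frac{s_k}{t_k}\Big),\qquad\mbox{and}\qquad
\bp(A_j\cap V)\le\frac{s_j}{t_j-t_k}\,\bp(V)\quad(j<k,\ V\in\F_k).
$$
\end{lemma}

\noindent{\bf Proof.} By Lemma A, $N_k$ is geometric on $\{1,2,\ldots\}$ with parameter $w_k/t_k$. Likewise, the part of $N_j$ collected up to time $\tau_k$ is geometric with parameter $w_j/(t_j-t_k)$, and it is independent of $\F_k$. It remains to use $\frac12\min(1,fq)\le1-(1-q)^f\le fq$. $\Box$

\medskip
All our upper bounds for hitting probabilities come from the next inequality.

\begin{lemma}\label{key}
Let $J$ be a finite set on which $f\ge1$. Put $A_k=\{\xi(k,\uparrow)\le f(k)\}$ and $s_k=f(k)r_k$. Let $\nu_k$ be the probability that $k$ is the largest element of $J$ for which $A_k$ occurs. Then for every $x>0$,
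\begin{equation}\label{pot}
\sum_{k\in J:\ t_k+s_k\le x}\frac{\nu_k}{x-t_k}\le\frac ex .
\end{equation}
\end{lemma}

\noindent{\bf Proof.} Write $\eta_k=\xi(k,\uparrow)$ and $\G_k=\sigma(\eta_k,\eta_{k+1},\ldots)$. We first recall the classical branching structure of the upcrossings (cf. \cite{KKS}). Generate the walk from independent sequences of coins, one sequence at each site. After each step from $k+1$ to $k$ the walk a.s. returns to $k+1$, so $\eta_k,\eta_{k+1},\ldots$ are determined by the coins at sites larger than $k$. For $k\ge1$, the number $\eta_{k-1}-1$ of steps from $k$ to $k-1$ equals the number of ``down'' coins at $k$ that precede the $\eta_k$-th ``up'' coin. Hence
\begin{equation}\label{branch}
\be\big(z^{\eta_{k-1}-1}\mid\G_k\big)=\big(1+U_k(1-z)\big)^{-\eta_k},\qquad 0<z\le1.
\end{equation}

Let $k_*=\min\{k:\,t_k<x\}$, and for $k\ge k_*$ define
$$
z_k=\frac{x-t_k}{x-t_{k+1}},\qquad Y_k=\frac{z_k^{\eta_k}}{x-t_k}.
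$$
For $k>k_*$ we have $Y_{k-1}=z_{k-1}^{\eta_{k-1}-1}/(x-t_k)$ and
$$
1+U_k(1-z_{k-1})=1+\frac{r_k}{x-t_k}=\frac1{z_k}.
$$
So (\ref{branch}) gives $\be(Y_{k-1}\mid\G_k)=Y_k$, that is, $Y_k$ is a reverse martingale. As $\eta_k$ is geometric with parameter $q=r_k/t_k$,
$$
\be Y_k=\frac1{x-t_k}\cdot\frac{qz_k}{1-z_k+qz_k}=\frac1x.
$$
If $t_k+s_k\le x$, then on $A_k$ we have
$$
Y_k\ge\frac1{x-t_k}\exp\Big(-\frac{r_k\eta_k}{x-t_k}\Big)\ge\frac1{e(x-t_k)}.
$$
Let $\Lambda_k$ be the event defining $\nu_k$. These events are disjoint and $\Lambda_k\in\G_k$. Summing over the same $k$ as in (\ref{pot}), we obtain
$$
\frac1x\ge\sum_k\be(Y_{k_*};\Lambda_k)=\sum_k\be(Y_k;\Lambda_k)\ge\sum_k\frac{\nu_k}{e(x-t_k)}.\qquad\Box
$$

We also need two deterministic facts about capacity.

\begin{lemma}\label{compare}
Let $\cp'$ be the capacity defined from sequences $t',s'$ in place of $t,s$. Suppose that $\lambda\ge1$ and that $\phi:J'\to J$ satisfies
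$$
|t'_k-t_{\phi(k)}|+s'_k\le\lambda s_{\phi(k)},\qquad k\in J'.
$$
Then $\cp'(J')\le\lambda\,\cp_s(J)$. In particular, for a fixed walk, $s'\le\lambda s$ implies $W(s')\le\lambda W(s)$.
\end{lemma}

\noindent{\bf Proof.} By the triangle inequality, $\delta'(j,k)\le\lambda\delta(\phi(j),\phi(k))$. So the image under $\phi$ of a measure $\mu$ has the same mass as $\mu$, and energy at most $\lambda I'(\mu)$. $\Box$

\begin{lemma}\label{thorn}
If $s_k\ge r_k$ for all $k\in J_m$, then
$$
2^m\,\cp_s(J_m)\ge\frac18\sum_{k\in J_m}\frac1{D(k)\log(1+t_k/s_k)}.
$$
\end{lemma}

\noindent{\bf Proof.} Put $\ell_k=\log(1+t_k/s_k)$ and $\mu_k=r_k/\ell_k$ for $k\in J_m$. If $j,k\in J_m$ and $t_{k+1}\le y\le t_k$, then $0\le y\le2t_j$ and $\delta(j,k)\ge|t_j-y|+s_j$. Hence
$$
\sum_{k\in J_m}\frac{r_k}{\delta(j,k)}\le\int_0^{2t_j}\frac{dy}{|t_j-y|+s_j}=2\ell_j.
$$
By symmetry,
$$
I(\mu)\le2\sum_j\mu_j\sum_{k:\ \ell_k\ge\ell_j}\frac{r_k}{\ell_k\,\delta(j,k)}\le4|\mu|.
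$$
Thus $\cp_s(J_m)\ge|\mu|/4$. The lemma follows, since $2^m>1/(2t_k)$ on $J_m$. $\Box$

\section{Proof of the convergent parts}

\head{Theorem \ref{main}.} In the setting of Lemma \ref{key}, put $u_k=t_k+s_k$. If $u_k\le u_j$, then $0<u_j-t_k\le\delta(j,k)$. Using (\ref{pot}) with $x=u_j$, we get
$$
I(\nu)\le2\sum_{j\in J}\nu_j\sum_{k\in J:\ u_k\le u_j}\frac{\nu_k}{\delta(j,k)}
\le\frac{2e\,|\nu|}{\min_{j\in J}t_j}.
$$
On the other hand, $|\nu|^2\le I(\nu)\,\cp_s(J)$. Therefore
\begin{equation}\label{hit}
\bp\big(\xi(k,\uparrow)\le f(k)\mbox{ for some }k\in J\big)=|\nu|\le\frac{2e\,\cp_{fr}(J)}{\min_{j\in J}t_j}.
\end{equation}
This remains true if $J$ contains sites with $f(k)=0$, since they affect neither the event nor the capacity. For $J=J_m$ the bound is at most $4e\,2^m\cp_{fr}(J_m)$. The Borel--Cantelli lemma now proves the statement about upcrossings.

For local times, let $s=fEr$ and $J=\{k\in J_m:\,f(k)\ge1\}$. Since
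$$
E_kr_k=\frac{r_{k-1}r_k}{r_{k-1}+r_k},
$$
we can choose $l(k)\in\{k-1,k\}$ with $r_{l(k)}\le2E_kr_k$. For either choice, $\xi(l(k),\uparrow)\le\xi(k)$. For $l\in J':=\{l(k):\,k\in J\}$, let $\phi(l)$ maximize $f$ over $\{k\in J:\,l(k)=l\}$. Put $f'(l)=f(\phi(l))$ and $s'_l=f'(l)r_l$. Then
$$
0\le t_l-t_{\phi(l)}\le r_l\le s'_l\le2s_{\phi(l)}.
$$
If $\xi(k)\le f(k)$ for some $k\in J_m$, then $\xi(l,\uparrow)\le f'(l)$ for some $l\in J'$. By (\ref{hit}) and Lemma \ref{compare} with $\lambda=4$, this has probability at most $16e\,2^m\cp_s(J_m)$. The Borel--Cantelli lemma applies again. $\Box$

\head{Theorem \ref{explicit}.} For large $i$ we have $U_i\le\exp(5Ki^{-\alpha})$. Hence, for large $k$,
$$
r_i\le\Gamma r_j\quad\mbox{whenever}\quad k-k^\alpha/2\le j\le i\le k,
$$
where $\Gamma=e^{5K}$. For such $j$ it follows that
$$
(k-j)r_k/\Gamma\le t_j-t_k\le\Gamma(k-j)r_j.
$$
Fix $0<\beta<\alpha$, and let $f(k)=\lfloor k^\beta\rfloor$ and $s=fr$. If $\Gamma k^\beta\le k-j\le k^\alpha/2$, then
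$$
t_k+s_k\le t_j\qquad\mbox{and}\qquad\frac{r_j}{t_j-t_k}\ge\frac1{\Gamma(k-j)}.
$$
Apply (\ref{pot}) with $J=\{n,\ldots,n'\}$ and $x=t_j$, multiply by $r_j/\log j$, and sum over $j\ge n/2$. For large $n$ this gives
$$
e\sum_{j\ge n/2}\frac1{D(j)\log j}
\ge\sum_{k\in J}\frac{\nu_k}{\Gamma\log k}\sum_{\Gamma k^\beta\le h\le k^\alpha/2}\frac1h
\ge\frac{\alpha-\beta}{2\Gamma}\,|\nu|.
$$
Letting first $n'\to\infty$ and then $n\to\infty$, we see that a.s. $\xi(k,\uparrow)>k^\beta$ for all large $k$. As $\beta<\alpha$ is arbitrary, the proof is complete. $\Box$

\head{Theorem \ref{lower}.} Let $f(k)=\lfloor g(k)D(k)\rfloor$ and $s=fr$. For $k\ge k_0$ we have
\begin{equation}\label{sg}
s_k\ge r_k,\qquad g(k)t_k/2\le s_k\le g(k)t_k.
\end{equation}
Define $h(x)=1/\log(1/g(j))$ for $t_{j+1}<x\le t_j$, $j\ge k_0$. This function is non-decreasing, so for large $k$
$$
\int_{t_k+s_k}^{2t_k}\frac{h(x)}{x-t_k}\,dx\ge h(t_k)\log\frac{t_k}{s_k}\ge1.
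$$
Integrate (\ref{pot}), with $J=\{n,\ldots,n'\}$, against $h(x)\,dx$ over $(0,2t_n]$, and let $n'\to\infty$. For large $n$ we obtain
$$
\bp\big(\xi(k,\uparrow)\le f(k)\mbox{ for some }k\ge n\big)\le e\int_0^{2t_n}\frac{h(x)}x\,dx.
$$
Since $D(j)\ge2$, we have $\log(t_j/t_{j+1})=-\log(1-1/D(j))\le2/D(j)$. So if (\ref{spitzer}) converges, the last integral is finite and tends to $0$ as $n\to\infty$. The statement for $\xi(k)$ follows from $\xi(k)\ge\xi(k,\uparrow)$. $\Box$

\section{Proof of the divergent parts}

By Lemma \ref{pair}, both divergent statements of Theorem \ref{main} are special cases of the following lemma.

\begin{lemma}\label{div}
Let $s_k\ge0$ and $c_0>0$, and suppose that the events $V_k\in\F_k$, $k\ge1$, satisfy
$$
\bp(V_k)\ge c_0\min\Big(1,\frac{s_k}{t_k}\Big),\qquad
\bp(V_j\cap V_k)\le\frac{s_j}{t_j-t_k}\,\bp(V_k)\quad(j<k).
$$
If $W(s)=\infty$, then $\bp(V_k\ {\rm i.o.})=1$.
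\end{lemma}

\noindent{\bf Proof.} By (\ref{01}) it suffices to show that the probability is positive. If $s_k>t_k$ for infinitely many $k$, it is at least $c_0$. Otherwise we consider only $m$ so large that $s_k\le t_k$ on $J_m$.

We first thin out $J_m$ as in Vitali's covering lemma. Go through the $k\in J_m$ with $s_k>0$ in order of decreasing $s_k$. Keep $k$ if $[t_k-s_k,t_k+s_k]$ is disjoint from the intervals kept so far, and let $J_m^*$ be the set of indices kept. Every $k$ considered has some $\phi(k)\in J_m^*$ with $s_k\le s_{\phi(k)}$ and $|t_k-t_{\phi(k)}|\le2s_{\phi(k)}$. By Lemma \ref{compare},
$$
a_m:=2^m\cp_s(J_m^*)\ge\frac13\,2^m\cp_s(J_m),\qquad\mbox{so}\qquad\sum_ma_m=\infty.
$$
Take a maximizing measure $\mu$ on $J_m^*$, normalized so that $|\mu|=a_m$. Then $I(\mu)=2^ma_m$. Put
$$
Z_m=\sum_{k\in J_m^*}\frac{\mu_k\mathbf 1_{V_k}}{\bp(V_k)},
$$
with $Z_m=0$ if $J_m^*$ is empty. Thus $\be Z_m=a_m$.

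The ratios $\rho(j,k)=\bp(V_j\cap V_k)/(\bp(V_j)\bp(V_k))$ satisfy
$$
\rho(j,j)\le\frac{t_j}{c_0s_j},\qquad \rho(j,k)\le\frac{t_j}{c_0(t_j-t_k)}\quad(j<k).
$$
We have $\delta(j,j)=2s_j$, and $\delta(j,k)\le2|t_j-t_k|$ for distinct $j,k\in J_m^*$. Hence $\rho(j,k)\le2^{1-m}/(c_0\delta(j,k))$ on $J_m^*\times J_m^*$, and so
$$
\be Z_m^2\le2a_m/c_0.
$$
If $j\in J_m^*$ and $k\in J_{m'}^*$ with $m'\ge m+2$, then $t_k\le t_j/2$ and $\rho(j,k)\le2/c_0$. Therefore
$$
\be Z_mZ_{m'}\le2a_ma_{m'}/c_0.
$$
Given $m_0$, choose a finite set of integers $m\ge m_0$, all of the same parity, over which $S:=\sum a_m\ge1$. Let $Z$ be the sum of the corresponding $Z_m$. By the Cauchy--Schwarz inequality,
$$
\bp(Z>0)\ge\frac{(\be Z)^2}{\be Z^2}\ge\frac{c_0S^2}{2(S+S^2)}\ge\frac{c_0}4.
$$
Since $m_0$ is arbitrary, $\bp(V_k\ {\rm i.o.})\ge c_0/4$. This proves the lemma, and with it Theorem \ref{main}. $\Box$

\head{Theorem \ref{explicit}.} The terms of (\ref{series}) with $D(n)>n^2$ have a finite sum. For the other terms, $\log(1+D(n))\le3\log n$. So if (\ref{series}) diverges, then
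$$
\sum_n\frac1{D(n)\log(1+D(n))}=\infty.
$$
By Lemma \ref{thorn} we have $W(r)=\infty$, and Theorem \ref{main} applies. $\Box$

\head{Theorem \ref{lower}.} By (\ref{sg}),
$$
\log(1+t_k/s_k)\le\log(1+2/g(k))\le3\log(1/g(k)).
$$
So if (\ref{spitzer}) diverges, Lemma \ref{thorn} gives $W(fr)=\infty$. If $\inf p_i>-1/2$, then also $W(fEr)=\infty$, by Lemma \ref{compare}. Now apply Theorem \ref{main}. $\Box$

\section{Proof of Theorems \ref{sharp} and \ref{kinds}}

\head{Proof of Theorem \ref{sharp}.} Every sequence $0<d(n)<1$, $n\ge0$, with $\sum_nd(n)=\infty$ equals $1/D(n)$ for some transient NN walk. Indeed, take $t_0=1/d(0)$, $t_{n+1}=t_n(1-d(n))$ and $r_n=t_nd(n)$. For this walk $U_n=r_n/r_{n-1}\le d(n)/d(n-1)$ and $p_n=-\frac12\tanh(\frac12\log U_n)$. Hence, for $H>0$,
\begin{equation}\label{drift}
d(n)\le e^{1/H}d(n-1)\quad\mbox{implies}\quad p_n\ge-1/H.
\end{equation}

We construct three such sequences in stages $l=1,2,\ldots$ In stage $l$ let $L=2^l$, let $H\ge3$ be an integer to be chosen, and put
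$$
M=H^L,\qquad Q=M^{L-1},\qquad T=\lceil M\log M\rceil,\qquad a=M^{-L},\qquad b=\frac1{LHM}.
$$
The stage occupies the next $TQ$ sites, divided into $T$ periods of length $Q$. If $n$ is at distance $i\in\{0,\ldots,Q-1\}$ from the last site of its period, set
$$
d_1(n)=a,\qquad d_2(n)=be^{-i/H},\qquad d_3(n)=\max(d_1(n),d_2(n)).
$$
We choose $H$ so that
\begin{itemize}
\item $Q\ge2H$ and $a\le b\le1/2$, and for $l\ge2$, $b$ is at most the value of $a$ in stage $l-1$;
\item the stage ends before the site $N=H^{L^2+1}$;
\item $\ep_N\ge1/H$.
\end{itemize}
The first two requirements hold for all large $H$. The third holds for infinitely many $H$, since otherwise monotonicity would give $\ep_i=O(i^{-1/(L^2+1)})$.

Note that $\log H\le THb\le2\log H$. Summing over the sites of the stage, we find
\begin{equation}\label{mass}
\log M\le\sum d_1(n)\le2\log M,\qquad e^{-1}\log H\le\sum d_2(n)\le4\log H.
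\end{equation}
So $d_1,d_2,d_3$ define transient walks. By (\ref{drift}) and the choice of $H$, all three belong to $\mathcal W$.

Apply Theorem \ref{lower} to the first walk with $g=a$ on each stage, and to the second with $g=b$. By (\ref{mass}), stage $l$ contributes at most $4/L=2^{2-l}$ to (\ref{spitzer}) in both cases. Since $gD\ge1$, these two walks have finitely many cutpoints a.s.

Now consider the third walk. Mark the last $H$ sites of each period, so that $b/e\le d_3\le b$ on marked sites. Let $Z$ be the number of marked cutpoints in stage $l$. Then $\be Z\ge THb/e\ge e^{-1}\log H$. For marked $j<k$ in this stage put $S=\sum_{n=j}^{k-1}d_3(n)$, so that $t_k/t_j\le e^{-S}$. By Lemma \ref{pair},
$$
\bp(j\mbox{ and }k\mbox{ are cutpoints})\le\frac{d_3(j)d_3(k)}{1-t_k/t_j}\le d_3(j)\,b\Big(1+\frac1S\Big).
$$
If $j$ and $k$ are in the same period, then $S\ge(k-j)b/e$. If they are $h\ge1$ periods apart, then $S\ge a(hQ-H)\ge h/(2M)$. Thus, for fixed $j$,
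$$
\sum_kb\Big(1+\frac1S\Big)\le THb+e\sum_{i=1}^{H}\frac1i+\frac2L\sum_{h=1}^{T}\frac1h\le c\log H,
$$
where $c$ is an absolute constant, because $\log T\le2L\log H$. It follows that $\be Z^2\le(1+2c\log H)\be Z$. So $\bp(Z>0)\ge(\be Z)^2/\be Z^2$ is bounded away from $0$, uniformly in $l$. By (\ref{01}), the third walk has infinitely many cutpoints a.s.

Finally, write $D_j=1/d_j$. For every $n$, $D_3(n)$ equals $D_1(n)$ or $D_2(n)$. Hence for any $F\ge0$,
$$
\sum_nF(n,D_3(n))\le\sum_nF(n,D_1(n))+\sum_nF(n,D_2(n)).
$$
So no such series gives the correct answer for all three walks. By Theorem \ref{explicit}, the series (\ref{series}) converges for the first two walks, and therefore also for the third. $\Box$

\head{Proof of Theorem \ref{kinds}.} Suppose first that $W(r)<\infty$. By Lemma \ref{compare}, $W(br)<\infty$ for every positive integer $b$, so $\xi(k,\uparrow)\to\infty$ a.s. by Theorem \ref{main}. Thus (a), (b), (d) and (e) have probability $0$.

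For (c), fix $\theta\in\{0,1\}$. Observe the walk only on the sites $2k+\theta$, $k\ge0$, and delete consecutive repetitions. This gives an NN walk $X'$, for which $k$ is a cutpoint exactly when $2k+\theta+1$ is a weak cutpoint of $X$. By Lemma A, the sequences belonging to $X'$ are
$$
t'_k=t_{2k+\theta},\qquad r'_k=r_{2k+\theta}+r_{2k+\theta+1},
$$
up to a common factor, which does not affect (\ref{hit}). Let $\phi(k)\in\{2k+\theta,2k+\theta+1\}$ be an index at which $r$ takes the larger value. Then $0\le t'_k-t_{\phi(k)}\le r_{\phi(k)}$ and $r'_k\le2r_{\phi(k)}$. By (\ref{hit}) and Lemma \ref{compare} with $\lambda=3$, the probability that $X'$ has a cutpoint in $\phi^{-1}(J_m)$ is at most $12e\,2^m\cp_r(J_m)$. This is summable, so (c) has probability $0$.

Suppose now that $W(r)=\infty$. Then (a) has probability $1$, and it implies (b) and (c). Moreover, Lemmas \ref{pair} and \ref{div} with $s=br$ show that $\bp(V_k\ {\rm i.o.})=1$ whenever
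$$
V_k\in\F_k,\qquad V_k\subseteq\{\xi(k,\uparrow)\le b\},\qquad\inf_{k\ge1}D(k)\bp(V_k)>0.
$$
If $\inf p_i>-1/2$, take $V_k=\{\xi(k)=1\}$, for which $D(k)\bp(V_k)=E_k$. If $\sup p_i<1/2$, take $V_k=\{\xi(k+1)=1\}$, for which
$$
\bp(V_k)=\frac{E_{k+1}r_{k+1}}{t_{k+1}}=\frac{(1-E_{k+1})r_k}{t_{k+1}}\ge\frac{1-E_{k+1}}{D(k)}.
$$
This proves (d). For (e), take $V_k=\{\xi(k)=a,\ \xi(k,\uparrow)=b\}$. Then
$$
D(k)\bp(V_k)=\binom{a-1}{b-1}E_k^b(1-E_k)^{a-b}\Big(1-\frac1{D(k)}\Big)^{b-1}.
$$
Here $1-1/D(k)$ is the probability of returning from $k+1$ to $k$, so it is at least $1-E_{k+1}$. Hence the right side is bounded away from $0$ if $\sup|p_i|<1/2$. $\Box$

\section{Conclusions and open problems}

The first example has $p_i\ge0$, but is not covered by Theorems B and C.

\head{Example 1.} Let $n_1=4$ and $n_{l+1}=n_l^2$. Put $p_i=1/4$ if $n_l\le i<3n_l$ for some $l$, and $p_i=0$ otherwise. Then $D(3n_l)\ge n_l^2-3n_l$, while
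$$
D(n)\le\frac32+\sum_{j\ge l}3n_j^2\,3^{-n_j}\qquad\mbox{for}\quad n_l\le n<2n_l.
$$
So $D$ is neither monotone nor $O(n\log n)$. The series (\ref{series}) diverges, and by Corollary \ref{cor} there are infinitely many strong cutpoints a.s.

\medskip
The conjecture of \cite{CFR} does not extend to all NN walks.

\head{Example 2.} Let $r_{2k}=2^{-k}$ and $r_{2k+1}=4^{-k}$. Then $D(2k)\le4$, so there are infinitely many cutpoints a.s. But for $n=2k+1$ and $n=2k+2$,
$$
\bp(\xi(n)=1)\le\frac{\min(r_{n-1},r_n)}{t_n}\le2^{1-k}.
$$
Hence there are only finitely many strong cutpoints a.s.

\medskip
For the walks of \cite{JLP}, we can say how small the local time gets.

\head{Example 3.} Let $r_k\asymp k^{-1}(\log k)^{-\beta}$ with $\beta>1$, so that $D(k)\asymp k\log k$. By Theorem \ref{lower}, for any $\gamma,\ep>0$ we have a.s.
$$
\xi(k)\le\frac k{(\log k)^\gamma}\quad{\rm i.o.},\qquad
\xi(k)>k\exp\big(-(\log\log k)^{1+\ep}\big)\quad\mbox{for all large }k.
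$$

The fourth open problem of \cite{CFR} asks how large the local time can be at cutpoints. Lemma \ref{div} gives the answer for the basic example of that paper.

\head{Example 4.} If $p_k=B/(4k)$ for large $k$, with $B>1$, then
$$
\limsup_{k\to\infty,\ k\ {\rm cutpoint}}\ \frac{\xi(k)}{\log\log k}=\frac1{\log2}\quad{\rm a.s.}
$$
Indeed, $r_k\sim ck^{-B}$ for some $c>0$, and $D(k)\sim k/(B-1)$. For $\gamma>0$ let
$$
h(k)=\Big\lfloor\frac{\gamma\log\log(k+2)}{\log2}\Big\rfloor,\qquad
V_k=\{\xi(k,\uparrow)=1,\ \xi(k)>h(k)\},\qquad s_k=(1-E_k)^{h(k)}r_k.
$$
The event $V_k$ says that the first $h(k)$ steps from $k$ go down, and that the walk never returns to $k$ after $\tau_{k+1}$. By Lemma A, the two inequalities assumed in Lemma \ref{div} hold, and $\bp(V_k)=s_k/t_k\asymp k^{-1}(\log k)^{-\gamma}$. For $\gamma>1$ this is summable. Now let $\gamma=1$. For large $m$, the set $J_m$ is an interval whose length and endpoints are of order $n=2^{m/(B-1)}$. The uniform distribution on it has energy $O(\log n/(nr_n))=O(m2^m)$. Hence $W(s)=\infty$, and $V_k$ occurs infinitely often a.s.

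\medskip
We leave two questions open.
\begin{itemize}
\item[(1)] Is there a test, valid for every transient NN walk and every sequence $h$, for the existence of infinitely many cutpoints $k$ with $\xi(k)>h(k)$? Lemma \ref{div} gives only a sufficient condition.
\item[(2)] Does Theorem \ref{main} have an analogue for Markov chains with bounded jumps? A sharp criterion in that setting is asked for in \cite{LMW}. Our proof of Lemma \ref{key} relies on the nearest neighbor structure.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BGS} Benjamini, I., Gurel-Gurevich, O. and Schramm, O.: Cutpoints and resistance of random walk paths. {\it Ann. Probab.} {\bf 39} (2011), 1122--1136.

\bibitem{BPP} Benjamini, I., Pemantle, R. and Peres, Y.: Martin capacity for Markov chains. {\it Ann. Probab.} {\bf 23} (1995), 1332--1346.

\bibitem{CH} Chung, K.L.: {\it Markov Chains with Stationary Transition Probabilities}, 2nd ed. Springer, New York, 1967.

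\bibitem{CFR} Cs\'aki, E., F\"oldes, A. and R\'ev\'esz, P.: On the number of cutpoints of the transient nearest neighbor random walk on the line. {\it J. Theoret. Probab.} {\bf 23} (2010), 624--638.

\bibitem{HH} Halberstam, N. and Hutchcroft, T.: Most transient random walks have infinitely many cut times. {\it Ann. Probab.} {\bf 51} (2023); arXiv:2203.01540.

\bibitem{IM} It\^o, K. and McKean, H.P.: Potentials and the random walk. {\it Illinois J. Math.} {\bf 4} (1960), 119--132.

\bibitem{JLP} James, N., Lyons, R. and Peres, Y.: A transient Markov chain with finitely many cutpoints. In: {\it Probability and Statistics: Essays in Honor of David A. Freedman}, IMS Collections {\bf 2} (2008), 24--29.

\bibitem{KKS} Kesten, H., Kozlov, M.V. and Spitzer, F.: A limit law for random walk in a random environment. {\it Compositio Math.} {\bf 30} (1975), 145--168.

\bibitem{LA} Lamperti, J.: Wiener's test and Markov chains. {\it J. Math. Anal. Appl.} {\bf 6} (1963), 58--66.

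\bibitem{LMW} Lo, C.H., Menshikov, M.V. and Wade, A.R.: Cutpoints of non-homogeneous random walks. {\it ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 19} (2022), 493--510.

\bibitem{SP} Spitzer, F.: Some theorems concerning 2-dimensional Brownian motion. {\it Trans. Amer. Math. Soc.} {\bf 87} (1958), 187--197.

\bibitem{WW} Wang, H.-M. and Wang, L.: Local time, upcrossing time and weak cutpoints of a spatially inhomogeneous random walk on the line. arXiv:2306.14376.

\end{thebibliography}

\end{document}
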